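\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theoremmain}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\renewcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sg}{\mathsf s}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Singularity formation for the von K\'arm\'an flow]{On singularity formation for the unsteady von K\'arm\'an flow over a counter-rotating disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B44, 35Q30, 76D10, 76U05}
\keywords{Navier--Stokes equations, rotating disc, boundary layer, blow-up}

\begin{abstract}
A viscous fluid rotates rigidly with the infinite disc that bounds it, and the rotation of the disc is suddenly reversed. The resulting solution of the three dimensional Navier--Stokes equations is governed by a closed one dimensional system. Bodonyi and Stewartson found numerically in 1977 that it becomes singular in finite time. We prove this. More generally, blow-up occurs for every initial datum whose swirl changes sign once, with no condition on its size. The singularity is ejected to infinity, and both its amplitude and its width are at least of order $(T-t)^{-1}$.
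\end{abstract}

\maketitle

\section{Introduction}

We study the Navier--Stokes equations in the half-space $\{z>0\}$, with unit viscosity, for the swirling flows of von K\'arm\'an \cite{K}:
\begin{equation}\label{ansatz}
u=(xF-yG,\ xG+yF,\ W),\qquad P=\tfrac12(x^2+y^2)+W_z-\tfrac12W^2-\int_0^zW_t,
\end{equation}
where $F,G,W$ depend on $(t,z)$. The fluid far from the wall has angular velocity $1$, and it adheres to the wall, which has angular velocity $-1$. In terms of $c=F+iG$, the equations are exactly
\begin{equation}\label{vk}
\left\{\begin{array}{l}
c_t+Wc_z-c_{zz}=-(1+c^2),\qquad W=-2\int_0^z\operatorname{Re}c,\\[2pt]
c(t,0)=-i,\qquad c(t,+\infty)=i,\qquad c(0,\cdot)=c_0.
\end{array}\right.
\end{equation}
Any other viscosity and rotation rate reduce to these by scaling. The impulsive reversal of the disc corresponds to $c_0\equiv i$.

\subsection{On singularity formation around an axis of symmetry}

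McLeod \cite{M} proved that \eqref{vk} has no steady solution. Bodonyi and Stewartson \cite{BS} then computed the solution with $c_0\equiv i$. They found that it breaks down at $T\approx2.36$, and proposed a structure for the singularity. Further computations and formal expansions are in \cite{BZ,SSB}, and \cite{ZD} is a survey. To our knowledge, blow-up for \eqref{vk} had not been proved for any initial datum.

Related one dimensional equations have been treated rigorously. For odd solutions of the two dimensional Prandtl system, the trace $\xi$ of $-u_x$ on the axis solves
\begin{equation}\label{prandtl}
\xi_t-\xi_{yy}-\xi^2+\Big(\int_0^y\xi\Big)\xi_y=0 .
\end{equation}
E and Engquist \cite{EE} proved blow-up for \eqref{prandtl}, and Kukavica, Vicol and Wang \cite{KVW} did so in the presence of an outer flow. Collot, Ghoul, Ibrahim and Masmoudi \cite{CGIM} described a stable mechanism. The nonlocal transport stretches the region where $\xi$ is large into a plateau of growing length, on which viscosity is negligible and the Riccati term prevails. Analogous reductions are used for the inviscid primitive equations in \cite{CINT,CIL}. In these works either there is no viscosity, or the datum is large or close to a singular profile. In the opposite direction, Hou and Li \cite{HL} proved that the spatially periodic version of the von K\'arm\'an system is globally regular.

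System \eqref{vk} is a complex version of \eqref{prandtl} for $\xi=-c$. The new difficulty is that the reversal problem has no free parameter. Viscosity is initially as strong as every other effect, and we must show that the flow itself makes it negligible.

\subsection{A result on the blow-up after the reversal of the disc}

If $c_0-i\in L^1\cap L^\infty(0,\infty)$, then \eqref{vk} has a unique maximal solution on an interval $[0,T)$, which is smooth for $t>0$; see Lemma \ref{cauchy}.

\begin{theoremmain}[Blow-up for Equation \eqref{vk}]\label{main}
Let $c_0-i\in L^1\cap L^\infty(0,\infty)$, and assume that $(z-z_*)\operatorname{Im}c_0(z)\ge0$ almost everywhere, for some $z_*\ge0$. Then $T<\infty$. Moreover,
\begin{equation}\label{rates}
1+\|c(t)\|_{L^\infty}^2\ge\frac1{(T-t)^2}\quad\text{for }0<t<T,\qquad \sup_{T/2\le t<T}\|c_z(t)\|_{L^\infty}<\infty .
\end{equation}
In particular, the flow created by the impulsive reversal of the disc blows up in finite time.
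\end{theoremmain}

Some comments on this statement follow.

\smallskip
\noindent{\it 1. On the location of the singularity.} By \eqref{rates}, $|c|\le1+Cz$ for $t\ge T/2$. For $t$ close to $T$, one has $|c|\ge\frac1{2(T-t)}$ on an interval whose length and distance to the wall are both at least $C^{-1}(T-t)^{-1}$. These are the scales predicted in \cite{BS}.

\smallskip
\noindent{\it 2. On the implication for fluid equations.} The field \eqref{ansatz} is an unforced Navier--Stokes flow with no slip at the wall, and it blows up starting from a rigid rotation. It has infinite energy, so nothing follows for finite energy solutions. System \eqref{vk} is also solved by the trace on the axis of $(u_r+iu_\theta)/r$ for a smooth axisymmetric Prandtl layer over a plane wall, when the wall and the outer flow counter-rotate at the same rate near the axis. Such a layer cannot stay regular for all times if its trace is in the class of Lemma \ref{cauchy}.

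\smallskip
\noindent{\it 3. On the assumptions.} A change of sign is needed. If $G\ge g>0$ initially, at the wall and at infinity, then the minimum principle for $G/(1+|c|^2)$, see \eqref{eqTheta}, keeps $c$ bounded. The equality of the two rotation rates is used in \eqref{eqp}, and we do not treat other ratios.

\smallskip
\noindent{\it 4. On the time and the profile.} The proof is by contradiction. It gives neither the value of $T$ nor convergence to the profile \eqref{profile} below.

\subsection{Strategy of the proof and organisation of the paper}

We assume that $T=\infty$ and follow the zero $z_0(t)$ of $G$, at which $c$ is real.

The first step shows that the shear $\|c_z(t)\|_{L^\infty}$ tends to zero. This quantity is nonincreasing. The steady form of this fact underlies \cite{M}, and its periodic form is the key to \cite{HL}. If the limit were positive, the solution would be close, near the maximum of $|c_z|$, to a real affine function. Such states are exponentially unstable to swirl, and $G/(1+|c|^2)$ is bounded, so they can survive only by meeting $z_0$ again and again. We exclude this by following the backward diffusion associated with \eqref{vk}, a Feynman--Kac device in the spirit of \cite{CI}.

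The second step treats small shear. There the fluid particles obey the Riccati equation, and $z_0$ can escape blow-up only by sliding through the fluid, always in the same direction. Two comparison arguments show that it cannot do so forever.

Section \ref{sec:formal} contains the formal picture and the basic estimates. The two steps are carried out in Sections \ref{sec:decay} and \ref{sec:small}, the second of which ends with the proof of Theorem \ref{main}. Standard parabolic facts are in the appendix.

\section{Notation}

We write
\[
\D=\pa_t+W\pa_z-\pa_{zz},\qquad p=c_z,\qquad\mu=|p|,\qquad\mu^*(t)=\sup_z\mu(t,z),
\]
\[
E=1+|c|^2,\qquad\Theta=\frac{2G}E\in[-1,1],\qquad w=\frac1c .
\]
A \emph{particle} is a solution of $\dot z=W(t,z)$. Particles preserve their order and do not reach the wall. Along a particle, $\dot c=-(1+c^2)+p_z$. The words \emph{left} and \emph{right} refer to the variable $z$. The constants $C$, and those in $O(\cdot)$, may depend on the solution. They do not depend on the parameters $R,\rho,\delta,\e$ introduced below.

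\section{Formal analysis and first estimates}\label{sec:formal}

\subsection{The inviscid dynamics}

Without viscosity, $\dot c=-(1+c^2)$. In the variable $\zeta=(c-i)/(c+i)$ this reads $\dot\zeta=-2i\zeta$. It is a rotation of the Riemann sphere with poles $\pm i$, whose equator $\{G=0\}$ contains $c=\infty$. The curve $z\mapsto c(t,z)$ joins the poles, so it crosses the equator, and the crossing point reaches $\infty$ in finite time. The profile proposed in \cite{BS} is
\begin{equation}\label{profile}
c=-\frac{1-e^{-ik(T-t)z}}{2(T-t)},\qquad 0\le k(T-t)z\le2\pi,\qquad k>0 .
\end{equation}
It solves $c_t+Wc_z+c^2=0$, and its real part has the same squared sine shape as the plateau of \cite{CGIM}. We will not use \eqref{profile}.

\subsection{The shear and the zero of the swirl}

For holomorphic $f$ one has $\D f(c)=-(1+c^2)f'(c)-f''(c)p^2$. Also,
\begin{equation}\label{eqG}
\D F=G^2-F^2-1,\qquad\D G=-2FG,\qquad\D E=-2FE-2\mu^2,
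\end{equation}
and therefore
\begin{equation}\label{eqTheta}
\M\Theta=0,\qquad\text{where}\quad\M=\D-2\frac{E_z}E\pa_z-\frac{2\mu^2}E .
\end{equation}
Differentiating \eqref{vk}, and evaluating it at the wall where $1+c^2=0$, gives
\begin{equation}\label{eqp}
\D p=-2iGp,\qquad p_z(t,0)=0,\qquad\D\mu^2=-2|p_z|^2 .
\end{equation}

\begin{lemma}\label{basic}
Under the hypotheses of Theorem \ref{main}, the following holds for $t>0$.
\begin{itemize}
\item[(i)] $\mu^*$ is nonincreasing.
\item[(ii)] $G(t,\cdot)$ has a single zero $z_0(t)$, which is simple. Thus $G<0$ on its left and $G>0$ on its right.
\item[(iii)] If $T=\infty$, then $|p_z|\le C\mu^*(t-1)(1+|c|)$ for $t\ge2$.
\end{itemize}
\end{lemma}

Item (i) is the maximum principle for \eqref{eqp}. The other two are proved in the appendix. From now on, and until the proof of Theorem \ref{main}, we assume that $T=\infty$ and consider times $t\ge2$. By (iii), along particles,
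\begin{equation}\label{farparticle}
\dot w=1+O(|w|)\qquad\text{when }|w|\le1/2 .
\end{equation}

\subsection{The backward diffusion}

The \emph{path} issued from $(t,z)$ is the diffusion
\[
dZ_\sigma=-W(t-\sigma,Z_\sigma)\,d\sigma+\sqrt2\,dB_\sigma,\qquad Z_0=z,
\]
reflected at the wall. We write $f[\sigma]=f(t-\sigma,Z_\sigma)$. Away from the wall, It\^o's formula reads $df=-\D f\,d\sigma+\sqrt2f_z\,dB$. By \eqref{eqp},
\begin{equation}\label{mart}
M_\sigma=p[\sigma]\exp\Big(-2i\int_0^\sigma G\Big)
\end{equation}
is a martingale, and $|M_\sigma|=\mu[\sigma]$. Doob's inequality gives, for $2\le t_1\le t$,
\begin{equation}\label{doob}
\PP\Big(\sup_{\sigma\le t-t_1}|M_\sigma-M_0|\ge r\Big)\le\frac{\mu^*(t_1)^2-\mu(t,z)^2}{r^2}.
\end{equation}

Viscosity is negligible where $c$ is large. Indeed, along a path and for $|w|\le1/2$,
\begin{align}
dw&=-(1+O(|w|^2))\,d\sigma+O(|w|^2)\,dB,\label{farw}\\
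d\log(1+c^2)&=(2c+O(|w|^2))\,d\sigma+O(|w|)\,dB.\label{farlog}
\end{align}
Applying Doob's inequality to the stopped martingale part of \eqref{farw}, we obtain two estimates for large $\rho$. First,
\begin{equation}\label{F1}
\PP\big(|c[\sigma]|>\rho\text{ for all }\sigma\le1\big)\le C\rho^{-4}.
\end{equation}
Second, if $|w[0]|\le2/\rho$, then
\begin{equation}\label{F2}
\PP\Big(\big|w[\sigma]-w[0]+\sigma\big|\le\frac1{100\rho}\text{ for all }\sigma\le\frac2\rho\Big)\ge\frac12 .
\end{equation}

\section{Decay of the shear}\label{sec:decay}

\begin{proposition}\label{decay}
If $T=\infty$, then $\mu^*(t)\to0$ as $t\to\infty$.
\end{proposition}

Throughout this section we assume, by contradiction, that $m=\lim\mu^*(t)>0$.

\subsection{Analysis near the maximum}

A sequence $x_n=(t_n,z_n)$ is \emph{extremal} if $t_n\to\infty$ and $\mu(x_n)\to m$. By \eqref{doob}, there is then $r_n\to0$ such that the path issued from $x_n$ satisfies $|M_\sigma-M_0|\le r_n$ for $\sigma\le1$, with probability tending to $1$. We call such paths \emph{extremal}. Any choice of points on them is again an extremal sequence.

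\begin{lemma}[Rigidity]\label{rigid}
Let $x_n$ be extremal, with $c(x_n)$ bounded. Along a subsequence, there is $\iota\in\{\pm1\}$ with the following property. For all $\tau,\rho>0$ and large $n$, there is a $C^1$ curve $\gamma_n$ on $[t_n-\tau,t_n]$ along which $F=0$, such that $z_n-\gamma_n(t_n)$ is bounded and, uniformly in $t$,
\[
\gamma_n(t)\to\infty,\qquad c(t,\gamma_n(t)+y)\to\iota my\quad\text{in }C^2(|y|\le\rho).
\]
\end{lemma}

\begin{proof}
Extend $p,F,G$ evenly and $W$ oddly across the wall, which preserves \eqref{eqp}. Work in the frame of the particle through $x_n$. By Lemma \ref{basic}(iii), $c$ is bounded along this particle on $[t_n-\tau_0,t_n]$, where $\tau_0>0$ depends only on the bound for $c(x_n)$. Hence the coefficients of \eqref{eqp} are locally bounded in this frame. By parabolic estimates, a subsequence converges locally on $(-\tau_0,0]\times\mathbb R$, with convergence of $p$ and $p_z$.

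In the limit, $\mu\le m$, with equality at the origin. The strong maximum principle gives $\mu\equiv m$, and then $p_z\equiv0$. Thus $\dot p=-2iGp$, so $G$ does not depend on $z$. This means that $p$ is real. Hence $p\equiv\iota m$, and then $G\equiv0$. Since $G=-1$ at the wall, the wall has escaped to infinity.

Consequently $F$ has a simple zero $\gamma_n(t)$ at bounded distance from the particle, and the conclusion holds with $\tau=\tau_0/2$. The points $(t,\gamma_n(t))$ are extremal, with $c\to0$. We may therefore repeat the argument from them, with a fixed time step.
\end{proof}

\begin{lemma}\label{type}
Along any extremal sequence, the distance from $\arg p-\arg(1+c^2)$ to $\pi\mathbb Z$ tends to zero.
\end{lemma}

\begin{proof}
If $c(x_n)$ is bounded, this follows from Lemma \ref{rigid}. Assume that $|c(x_n)|\to\infty$, fix a large $\rho$, and stop the path when $|c|=\rho$. By \eqref{F1} and \eqref{farlog}, with probability at least $1/2$ the path stops before time $1$ and $\arg(1+c^2)$ changes by $2\int G+O(1/\rho)$. On an extremal path, $\arg p$ changes by $2\int G+o(1)$, by \eqref{mart}. Both events occur together for some path, and Lemma \ref{rigid} applies at its end point. So the upper limit of the distance is $O(1/\rho)$, and $\rho$ is arbitrary.
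\end{proof}

For $\delta>0$ small and $t_*$ large, we set
\[
\N=\{(t,z):\ t\ge t_*,\ \mu(t,z)>m-\delta\}.
\]
By Lemma \ref{type}, we may assume that on $\N$
\begin{equation}\label{N2}
\big|\arg\big(\iota p/(1+c^2)\big)\big|\le\tfrac1{10}\qquad\text{for a locally constant }\iota\in\{\pm1\}.
\end{equation}
We call $\iota$ the \emph{type}.

The next lemma says that swirl grows exponentially in $\N$. It is a form of the classical positivity of the Lyapunov exponent of a randomly forced oscillator \cite{Ha}.

\begin{lemma}[Growth of the swirl]\label{growth}
If $\delta$ is small and $t_*$ is large, there is $\kappa>0$ with the following property. For every $\eta>0$ there is $C_\eta$ such that any path issued at a time $t\ge t_1\ge t_*$ satisfies
\[
\PP\big(\text{it stays in }\N\cap\{G\ne0\}\text{ down to time }t_1,\text{ and }|\Theta[t-t_1]|\ge\eta\big)\le C_\eta e^{-\kappa(t-t_1)}.
\]
\end{lemma}

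\begin{proof}
Let $b>0$ solve $2b(1+b^2)=m^2$, and set $\psi=|c-b|^2+1+b^2$, which is comparable to $E$. From \eqref{eqG},
\[
\D\psi+2F\psi=-2b\psi+2(m^2-\mu^2),\qquad\psi_z^2\le4\mu^2|c-b|^2 .
\]
Since $\D\log f=\D f/f+f_z^2/f^2$, it follows that, where $G\ne0$,
\[
\D\log\frac{|G|}\psi\ge\frac{G_z^2}{G^2}+N(c)-C|\mu^2-m^2|,\qquad N(c)=2b\,\frac{(|c-b|^2-1-b^2)^2}{\psi^2}.
\]
The function $N$ tends to $2b$ at infinity and vanishes only on a circle. By Lemma \ref{rigid}, the bounded values of $c$ on $\N$ are as close as we like to the real axis. So on $\N$, the function $N$ is bounded below except near the two real points of this circle.

Let $H(c)$ be smooth, compactly supported, and equal to $F$ near these two points. Then $\D H$ is bounded, and $-\D H=1+F^2-G^2\ge1/2$ near them. Fix $\theta>0$ small, and then take $\delta$ small and $t_*$ large. The function $Y=\log(|G|/\psi)-\theta H$ satisfies, for some $\kappa_0>0$,
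\[
\D Y\ge\frac{G_z^2}{G^2}+\kappa_0,\qquad Y_z^2\le2\frac{G_z^2}{G^2}+C\qquad\text{on }\N\cap\{G\ne0\}.
\]
For large $q$ and $\kappa=\kappa_0/(2q)$, this gives $\D e^{Y/q}\ge\kappa e^{Y/q}$. Hence $e^{\kappa\sigma+Y[\sigma]/q}$ is a nonnegative supermartingale until the path leaves $\N\cap\{G\ne0\}$. As $e^Y$ is comparable to $|\Theta|\le1$, Markov's inequality concludes.
\end{proof}

To use Lemma \ref{growth}, we must keep the path away from $z_0$. This is the object of the next two subsections.

\subsection{Threads and their sign}

We fix a large $R$. The precise requirements on $R$ appear below, and they involve only the solution.

Consider the set $\{|c|\ge R/2,\ F\le0\}$. By \eqref{farparticle}, the particle through one of its points reaches $\{F=0\}$ within time $3/R$, transversally, and with $|c|\ge R/4$. Since $c$ is finite, $G\neq0$ at that moment. Let $\sg\in\{\pm1\}$ be the sign of $G$ there. \emph{The function $\sg$ is locally constant on this set, and equals $\operatorname{sign}G$ where $F=0$.} This is the place where the absence of blow-up is used in an essential way.

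A point $(t,z)$ is \emph{straight of type $\iota$} if $F(t,z)=0$, $z>2R/m$, and
\[
\|c(t,z+y)-\iota my\|_{C^2(|y|\le2R/m)}<\min(m,1)/100 .
\]
The interval $\{z+y:|y|\le2R/m\}$ is its \emph{segment}. By the implicit function theorem, straight points lie on $C^1$ curves. A \emph{thread} is a maximal such curve $\gamma$. We write its interval of definition as $(t_\gamma-1,t^\gamma)$, and say that $\gamma$ is \emph{alive} on $[t_\gamma,t^\gamma)$. By Lemma \ref{rigid}, after decreasing $\delta$ and increasing $t_*$:
\begin{equation}\label{N1}
\begin{minipage}{0.85\textwidth}
every point $(t,z)\in\N$ with $|c|\le R$ lies on the segment of a thread of the same type, with $t_\gamma\le t-3$.
\end{minipage}
\end{equation}
The parameters $\delta$ and $t_*$ are now fixed.

For a thread of type $\iota$, let $\alpha(t)=\gamma(t)-\iota R/m$, so that $c\approx-R$ on $\alpha$. The value $\sg(\gamma)$ of $\sg$ on $\alpha$ is constant in time. We say that $\gamma$ is \emph{incoming} if $\sg(\gamma)=\iota$.

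Let $\gamma$ be alive at time $t$. Let $\beta(t)$ be the position at time $t$ of the particle that left $\alpha$ at time $t-2/R$, and let $J(t)$ be the interval between $\beta(t)$ and $\alpha(t)$. By the intermediate value theorem, every point of $J(t)$ is a particle that left $\alpha$ at some time $s\in[t-2/R,t]$. For this particle, \eqref{farparticle} gives $w=-1/R+(t-s)+O(R^{-2})$. Therefore
\begin{equation}\label{tube}
|c|\ge R/2\ \text{ on }J(t),\qquad F(t,\beta(t))>0,\qquad\sg(\gamma)G\ge R/2\ \text{ on }J(t)\cap\{F=0\}.
\end{equation}
In particular $J(t)$ does not contain $\gamma(t)$. So $\beta$ is on the left of $\alpha$ if $\iota=1$, and on its right if $\iota=-1$.

\subsection{Extinction of the incoming threads}

\begin{lemma}\label{incoming}
There is no extremal sequence of points $(t_n,\gamma_n(t_n))$ with $\gamma_n$ incoming and alive at $t_n$.
\end{lemma}

\begin{proof}
Assume that there is one. We treat the type $\iota=1$. The other type is the mirror image, with left and right exchanged and $G$ replaced by $-G$. Fix a large $t_1\ge t_*$. Consider the path issued from $(t,\gamma_n(t))$ with $t=t_n$ and $n$ large, on the interval $0\le\sigma\le S=t-t_1$. Let
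\[
\lambda=\inf\{\sigma:\ |M_\sigma-M_0|\ge\delta/2\}.
\]
Before $\lambda$, the path is in $\N$, and has type $1$. By \eqref{doob}, $\PP(\lambda\le S)$ is as small as we like if $t_1$, and then $n$, are large.

Set $\sigma_0=0$. Whenever $\sigma_k<\min(\lambda,S)$, the path is at time $\sigma_k$ on the segment of a thread $\Gamma_k$, which is alive for a further backward time $\ell_k\ge3$, by \eqref{N1}. Let $\sigma_{k+1}$ be the first later time at which $|c|\le R/4$ and at which either $\sigma\ge\sigma_k+1$ or the path is not on the segment of $\Gamma_k$. These times do not accumulate. We say that \emph{step $k$ fails} if $\sigma_k+\ell_k\le S$ and $|c|>R/4$ on the path throughout $[\sigma_k+1,\sigma_k+\ell_k]$. If $\lambda>S$ and no step fails, then each $\Gamma_k$ is alive on $[\sigma_k,\min(\sigma_{k+1},S)]$.

\smallskip
\noindent\textbf{Step 1} \emph{Failures are rare.} We claim that
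\begin{equation}\label{fail}
\PP(\text{some step fails})\le C(R)\,\PP(\lambda\le S).
\end{equation}
Condition on the past at $\sigma_k<\min(\lambda,S)$, and assume that $\sigma_k+\ell_k\le S$. By \eqref{F1} and the Markov property, step $k$ fails with probability at most $(CR^{-4})^{\ell_k/3}$.

Let $A_k$ be the event that the path stays on the segment of $\Gamma_k$ during $[\sigma_k,\sigma_k+\ell_k]$, and ends within distance $1$ of $\Gamma_k$. On a thread, $\dot\gamma-W=(1-G^2-F_{zz})/F_z$ is bounded. So on the segment, the process $y=Z-\Gamma_k$ has a drift that is $O(1+y^2)$. The path can therefore first approach $\Gamma_k$ and then remain within distance $1$ of it. This shows that $A_k$ has conditional probability at least $C(R)^{-1}e^{-C_0\ell_k}$, with $C_0$ independent of $R$. We choose $R$ so large that $(CR^{-4})^{1/3}\le e^{-C_0-1}$.

On $A_k$, the end point is not in $\N$, since otherwise \eqref{N1} would prolong the life of $\Gamma_k$. Thus $\lambda\le\sigma_k+\ell_k\le S$ on $A_k$. Summing over the indices $k$ under consideration,
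\[
\PP(\text{some step fails})\le C(R)\,\EE\sum_ke^{-\ell_k}\mathbf 1_{A_k}\le C(R)\,\EE\Big[\mathbf 1_{\lambda\le S}\sum_ke^{-(\lambda-\sigma_k)}\mathbf 1_{A_k}\Big].
\]
If $A_k$ occurs, the path stays on a single segment from $\sigma_k$ to $\lambda$. The times $\sigma_j\in[\sigma_k,\lambda)$ are then at least $1$ apart. So the last sum is at most $2$, which proves \eqref{fail}.

\smallskip
\noindent\textbf{Step 2} \emph{The path is shielded from $z_0$.} Assume that $\lambda>S$ and that no step fails. We show by induction that each $\Gamma_k$ is incoming, and that the path is always on the right of a point where $G\ge R/2$.

Let $\Gamma_k$ be incoming, and let $\alpha,\beta,J$ be attached to it. We claim that during step $k$, one has $F<0$ on the path whenever it is on the left of $\alpha$. Suppose not. Let $\sigma''$ be the first time at which it is on the left of $\alpha$ with $F=0$. Let $\sigma'$ be the last time before $\sigma''$ at which it is on $\alpha$. On $[\sigma',\sigma'']$ the path has $F\le0$, so it cannot meet $\beta$, and it stays in $J$. Between $\beta$ and the path there is a point with $F=0$, at which $G\ge R/2$ by \eqref{tube}. Hence $G>0$ on the path, by Lemma \ref{basic}(ii).

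So $c[\sigma]$ travels in the quadrant $\{F\le0,\ G>0,\ |c|\ge R/2\}$, from near $-R$ to the imaginary axis. Thus $\arg(1+c^2)$ decreases by nearly $\pi$, and by \eqref{N2}, $\arg p$ decreases by at least $2$. On the other hand $\arg p=\arg M+2\int G$. The integral increases, and $\arg M$ varies by $O(\delta/m)$. This contradiction proves the claim.

It follows that the path stays on the right of a point of $J\cap\{F=0\}$, where $G\ge R/2$. Now suppose that $\Gamma_{k+1}\ne\Gamma_k$. At time $\sigma_{k+1}$ one has $|c|\le R/4$, so the path is not in $J$. It is therefore on the right of the segment of $\Gamma_k$. The interval $J$ attached to $\Gamma_{k+1}$ cannot contain the point $\Gamma_k$, at which $c$ is small, so it lies on the right of $\Gamma_k$. There $G>0$, and \eqref{tube} gives $\sg(\Gamma_{k+1})=1$. So $\Gamma_{k+1}$ is incoming.

\smallskip
\noindent\textbf{Step 3} \emph{End of the proof.} Fix $t_1$ so large that, for all large $n$, the event of Step 2 has probability at least $1/2$. On this event the path stays in $\N\cap\{G\ne0\}$. At time $t_1$ it is on the right of a point where $G\ge R/2$. By Lemma \ref{basic}(ii) and the condition at infinity, $|\Theta|\ge\eta$ at all such positions, for some $\eta>0$ depending on $t_1$ but not on $n$. Lemma \ref{growth} gives $1/2\le C_\eta e^{-\kappa(t_n-t_1)}$, which is false for large $n$.
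\end{proof}

\subsection{End of the proof of Proposition \ref{decay}}

\begin{lemma}\label{zero}
One has $\limsup_{t\to\infty}\mu(t,z_0(t))<m$.
\end{lemma}

\begin{proof}
Suppose that $x_n=(t_n,z_0(t_n))$ is extremal. Up to a subsequence and the mirror symmetry, it has type $1$. The idea is to move upstream from $x_n$ to an incoming thread. We fix a large $\rho\gg R$ and set $s=1/\rho$. The type is preserved along extremal paths and along the affine pieces given by Lemma \ref{rigid}.

If $c(x_n)$ is bounded, we take $\rho$ larger than its bound, and set $t_n'=t_n$. If $|c(x_n)|\to\infty$, we set $t_n'=t_n-s$, and follow for time $s$ an extremal path on which \eqref{F2} holds. It ends at a point where $w\approx-s$. In both cases Lemma \ref{rigid} applies at time $t_n'$, and gives a curve $\gamma_n$.

On the affine piece around $\gamma_n(t_n')$, take the point where $F=\rho$. It is extremal. From it, follow for time $2s$ a second extremal path on which \eqref{F2} holds. This path ends at time $t_n''=t_n'-2s$, at a point where $w\approx-s$. Lemma \ref{rigid} gives there a thread $\gamma_n'$ of type $1$. It is alive at $t_n''$, and the points $(t_n'',\gamma_n'(t_n''))$ are extremal.

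By \eqref{farparticle} and continuity, the affine piece around $\gamma_n'(t_n'')$ contains a particle $X$ that reaches $\{F=0\}$ exactly at time $t_n$. This particle has $w\approx t-t_n$ at time $t$. It starts with $w\approx-2s$ or $w\approx-3s$, hence on the right of the second path. On $[t_n'',t_n']$, its value of $w$ differs from that of the second path by at least $s/2$, so they do not meet. Thus $X(t_n')$ is on the right of the point where $F=\rho$.

In the first case, this shows that $X(t_n)>z_0(t_n)$. In the second case, consider the particle issued from $\gamma_n(t_n')$. It has $|c|\le1$ on $[t_n',t_n]$, so it meets neither $X$ nor the first path, and it separates them. Again $X(t_n)>z_0(t_n)$.

So $G>0$ when $X$ reaches $\{F=0\}$, which means that $\sg=1$ at its starting point. This point is joined to $\alpha(t_n'')$ along the affine piece, within $\{|c|\ge R/2,\ F\le0\}$. Hence $\gamma_n'$ is incoming, which contradicts Lemma \ref{incoming}.
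\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
By Lemma \ref{zero}, there is $\delta'\in(0,\delta)$ such that, at large times, $G\ne0$ on $\{\mu\ge m-\delta'\}$. Fix a large $t_1$. Consider the path issued from a maximum point of $\mu(t,\cdot)$, with $t>t_1$. By \eqref{doob}, it stays in $\{\mu\ge m-\delta'\}$ down to time $t_1$ with probability at least $1/2$. At time $t_1$ this set is compact, so $|\Theta|\ge\eta>0$ on it. As $t\to\infty$, this contradicts Lemma \ref{growth}.
\end{proof}

\section{Analysis at small shear and proof of Theorem \ref{main}}\label{sec:small}

\begin{proposition}\label{small}
There is a universal $\e>0$ such that no global solution satisfying Lemma \ref{basic}(ii) has $\mu\le\e$ and $|p_z|\le\e(1+|c|)$ for all $t\ge t_0$ and $z\ge0$.
\end{proposition}

\begin{proof}
Assume that there is such a solution. In this proof, the constants in $O(\cdot)$ are universal.

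In the band $|\Theta|\le1/2$, the quantity $|1+c^2|$ is comparable to $E$. Let $\vp=\arg\frac{c-i}{c+i}$ be the longitude. At the zero, $\vp=\vp_0(t):=\pi+2\arctan F(t,z_0(t))$, which lies in $(0,2\pi)$. On any interval that contains $z_0(t)$ and on which $|\Theta|\le1/2$, we define $\vp$ by continuation from this value. Along particles,
\begin{equation}\label{rot}
\dot\Theta=O(\e),\qquad\text{and}\qquad\dot\vp=-2+O(\e)\ \text{ in the band}.
\end{equation}
In the band, $\D\vp=-2+O(\e^2)$, $\vp_z=O(\e)$ and $E_z/E=O(\e)$. So for a function $f(t,\vp)$, with primes denoting $\pa_\vp$,
\begin{equation}\label{Mf}
\M f=f_t-2f'-f''\vp_z^2+O(\e^2)(|f|+|f'|).
\end{equation}

\smallskip
\noindent\textbf{Step 1} \emph{The zero slides in one direction.} Let $X(s;t)$ be the position at time $t$ of the particle that is at $z_0(s)$ at time $s$. For $t\ge t_1:=t_0+40$, let
\[
I(t)=\{X(s;t):\ |s-t|\le20\}.
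\]
This is an interval containing $z_0(t)$. By \eqref{rot}, $\Theta=O(\e)$ on $I(t)$, and
\begin{equation}\label{phase}
\vp(t,X(s;t))=\vp_0(s)+2(s-t)+O(\e)\qquad\text{for }|s-t|\le20 .
\end{equation}
Since $8>2\pi$, it follows that $X(s;t)\ne z_0(t)$ for $4\le s-t\le20$. By connectedness, $X(s;t)-z_0(t)$ has a constant sign for all such $s,t$.

We assume that this sign is positive. The other case is the mirror image, with the wall, where $-\Theta=1$, in place of infinity. As particles keep their order, and after increasing $t_1$,
\[
X(t-15;t)<z_0(t)<r(t):=X(t+15;t)\qquad\text{for }t\ge t_1 .
\]
We translate time so that $t_1=0$.

\smallskip
\noindent\textbf{Step 2} \emph{A lower bound ahead of the zero.} Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and convex where $\chi\le1/2$. Then $-\chi''\le C\chi$. So \eqref{Mf} gives, for small $\e$ and any constant $\vp_*$,
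\begin{equation}\label{sub}
\M\big(e^{-t}\chi(\vp-\vp_*)\big)\le0 .
\end{equation}
Consider the function equal to $\eta e^{-t}\chi(\vp-7)$ on $[z_0(t),r(t)]$, and to $\eta e^{-t}$ on the right of $r(t)$. By \eqref{phase}, $\vp>8$ near $r(t)$, so this function is smooth. It is a subsolution for $\M$, and it vanishes near $z_0(t)$. For small $\eta>0$, it is below $\Theta$ at $t=0$ and at infinity. By comparison,
\begin{equation}\label{ahead}
\Theta(t,r(t))\ge\eta e^{-t}\qquad\text{for all }t\ge0 .
\end{equation}

\smallskip
\noindent\textbf{Step 3} \emph{A lower bound across the zero.} For a small $\eta'\in(0,\eta]$, set
\[
\xi=\vp+t+20,\qquad\underline\Theta=\eta'e^{-t}\chi(\vp+1)-\tfrac18e^{-2\xi}.
\]
By \eqref{Mf}, $\M e^{-2\xi}=(2+O(\e^2))e^{-2\xi}>0$. With \eqref{sub}, this shows that $\M\underline\Theta\le0$. We prove by induction that for each integer $n\ge0$ there is $l_n<z_0(n)$ such that, at time $n$,
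\begin{equation}\label{ind}
\begin{gathered}
|\Theta|\le\tfrac14\ \text{ and }\ \Theta\ge\underline\Theta\quad\text{on }[l_n,r(n)],\\
\xi(l_n)=0,\qquad\xi\ge0\quad\text{on }[l_n,z_0(n)].
\end{gathered}
\end{equation}

For $n=0$, \eqref{phase} gives $\xi<0$ at $X(-15;0)$, whereas $\xi>20$ at $z_0(0)$. Let $l_0$ be the last zero of $\xi$ on the left of $z_0(0)$. The interval $[l_0,r(0)]$ is contained in $I(0)$. On it, $\Theta=O(\e)$, and $\xi$ is bounded above by a universal constant. So \eqref{ind} holds if $\e$ and $\eta'$ are small.

Assume \eqref{ind} at time $n$. Then $-1/8\le\Theta\le0$ on $[l_n,z_0(n)]$. For $t\in[n,n+1]$, let $l(t)$ be the particle issued from $l_n$. Every point between $l(t)$ and $r(t)$ either belongs to $I(t)$ or is a particle issued from $[l_n,z_0(n)]$. So $|\Theta|\le1/4$ there, by \eqref{rot}, and $\vp$ is well defined.

Along $l(t)$ one has $\dot\xi=-1+O(\e)$. Thus $\xi\le0$ there, and $l(t)$ does not meet $z_0(t)$. Moreover $\chi(\vp+1)=0$ along $l(t)$, so that
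\[
\underline\Theta\le-\tfrac18e^{t-n}\le-\tfrac18-C\e(t-n)\le\Theta\qquad\text{at }z=l(t).
\]
At $z=r(t)$, one has $\underline\Theta\le\Theta$ by \eqref{ahead}. The comparison principle gives $\Theta\ge\underline\Theta$ on $[l(t),r(t)]$. Taking for $l_{n+1}$ the last zero of $\xi$ in $[l(n+1),z_0(n+1)]$, we obtain \eqref{ind} at time $n+1$.

\smallskip
\noindent\textbf{Step 4} \emph{End of the proof.} We evaluate \eqref{ind} at $z_0(n)$, where $\Theta=0$ and $\vp>0$. This gives $0\ge\eta'e^{-n}-\frac18e^{-2n}$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T=\infty$. By Proposition \ref{decay} and Lemma \ref{basic}(iii), the two bounds of Proposition \ref{small} hold for large times. This is a contradiction, so $T<\infty$.

The second bound in \eqref{rates} is Lemma \ref{basic}(i). For the first one, \eqref{eqG} gives $\D E\le2E^{3/2}$, and $E=2$ at the wall and at infinity. If $\sup_zE(t)=(T'-t)^{-2}$ for some $t<T<T'$, comparison with the solution of the differential equation shows that $E$ is bounded on $[t,T)$. This contradicts Lemma \ref{cauchy}.
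\end{proof}

\appendix
\section{Parabolic estimates}

\begin{lemma}[Local well-posedness]\label{cauchy}
Let $\mathcal X=L^1\cap L^\infty(0,\infty)$ and $c_0-i\in\mathcal X$. Then \eqref{vk} has a unique maximal solution such that $c-i\in C([0,T),L^1)$, and such that $\|c-i\|_{\mathcal X}+\sqrt t\,\|c_z\|_{\mathcal X}$ is locally bounded on $[0,T)$. On compact subintervals of $(0,T)$, it is smooth with bounded derivatives, and $(c,c_z)\to(i,0)$ uniformly as $z\to\infty$. If $T<\infty$, then $c$ is unbounded.
\end{lemma}

\begin{proof}
Let $\phi=c-i$, and let $S(t)$ be the Dirichlet heat semigroup. The problem reads
\[
\phi(t)=-2i\operatorname{erfc}\Big(\frac z{2\sqrt t}\Big)+S(t)\phi(0)-\int_0^tS(t-s)\big(2i\phi+\phi^2+W\phi_z\big)\,ds .
\]
One has $\|W\|_{L^\infty}\le2\|\phi\|_{L^1}$ and $\|\pa_zS(t)\|_{\mathcal X\to\mathcal X}\le Ct^{-1/2}$. So the right-hand side is a contraction for the norm $\sup_t(\|\phi\|_{\mathcal X}+\sqrt t\,\|\phi_z\|_{\mathcal X})$, on a time interval that depends only on $\|\phi(0)\|_{\mathcal X}$. Schauder estimates give the smoothness. Together with the continuity in $L^1$, they give the limits at infinity.

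If $c$ is bounded, Kato's inequality yields $\frac d{dt}\|\phi\|_{L^1}\le C\|\phi\|_{L^1}+\mu(t,0)$. By Lemma \ref{basic}(i), $\|\phi\|_{\mathcal X}$ then stays bounded on finite time intervals, and the solution can be continued.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basic}(ii)]
We use the Sturm theorem of Angenent \cite{A}. It concerns a solution of a linear parabolic equation with smooth coefficients on a rectangle, which does not vanish on the lateral sides. Its number of zeros in $z$ is finite at positive times, is nonincreasing, and drops whenever there is a multiple zero.

The function $G$ solves the linear equation in \eqref{eqG}, equals $-1$ at the wall, and tends to $1$ at infinity. It is the limit in $L^1_{\rm loc}$ of solutions of the same linear equation, started at small positive times from smooth approximations of $\operatorname{Im}c_0$ with one zero. Hence $G(t,\cdot)$ changes sign once for each $t>0$. Its zeros are simple outside a discrete set of times, so at the other times there is exactly one. By monotonicity of the number of zeros, there is exactly one zero, which is simple, at every positive time.
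\end{proof}

\begin{proof}[Proof of Lemma \ref{basic}(iii)]
Fix $t'>2$, and let $K$ be the supremum of $|p_z|/(1+|c|)$ over $1\le t\le t'$. It is finite. Take a point with $2\le t\le t'$, and set $\Lambda=1+|c|$ at this point. Going backward along its particle, one has $1+|c|\le2\Lambda$ during the time $r^2=\frac1{4(\Lambda+K)}$.

Extend \eqref{eqp} across the wall as in Lemma \ref{rigid}, and pass to the frame of this particle. On the backward parabolic cylinder of radius $r$, the potential is $O(\Lambda)$ and the drift is $O(r\Lambda)$. After rescaling to a unit cylinder, both are bounded independently of $\Lambda$ and $K$. The interior gradient estimate gives
\[
|p_z|\le Cr^{-1}\mu^*(t-1)\le C\mu^*(t-1)\sqrt{\Lambda+K}.
\]
It follows that $K\le C+C\sqrt{1+K}$, where the first constant accounts for $1\le t\le2$. So $K$ is bounded independently of $t'$, and the last display proves the claim.
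\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. Angenent, The zero set of a solution of a parabolic equation, \emph{J. Reine Angew. Math.} 390 (1988), 79--96.

\bibitem{BZ} W. H. H. Banks and M. B. Zaturska, The unsteady boundary-layer development on a rotating disc in counter rotating flow, \emph{Acta Mech.} 38 (1981), 143--155.

\bibitem{BS} R. J. Bodonyi and K. Stewartson, The unsteady laminar boundary layer on a rotating disk in a counter-rotating fluid, \emph{J. Fluid Mech.} 79 (1977), 669--688.

\bibitem{CINT} C. Cao, S. Ibrahim, K. Nakanishi and E. S. Titi, Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics, \emph{Comm. Math. Phys.} 337 (2015), 473--482.

\bibitem{CGIM} C. Collot, T.-E. Ghoul, S. Ibrahim and N. Masmoudi, On singularity formation for the two dimensional unsteady Prandtl system around the axis, arXiv:1808.05967.

\bibitem{CIL} C. Collot, S. Ibrahim and Q. Lin, Stable singularity formation for the inviscid primitive equations, arXiv:2112.09759.

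\bibitem{CI} P. Constantin and G. Iyer, A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 61 (2008), 330--345.

\bibitem{EE} W. E and B. Engquist, Blowup of solutions of the unsteady Prandtl's equation, \emph{Comm. Pure Appl. Math.} 50 (1997), 1287--1293.

\bibitem{Ha} B. I. Halperin, Green's functions for a particle in a one-dimensional random potential, \emph{Phys. Rev.} 139 (1965), A104--A117.

\bibitem{HL} T. Y. Hou and C. Li, Dynamic stability of the three-dimensional axisymmetric Navier--Stokes equations with swirl, \emph{Comm. Pure Appl. Math.} 61 (2008), 661--697.

\bibitem{K} T. von K\'arm\'an, \"Uber laminare und turbulente Reibung, \emph{Z. Angew. Math. Mech.} 1 (1921), 233--252.

\bibitem{KVW} I. Kukavica, V. Vicol and F. Wang, The van Dommelen and Shen singularity in the Prandtl equations, \emph{Adv. Math.} 307 (2017), 288--311.

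\bibitem{M} J. B. McLeod, A note on rotationally symmetric flow above an infinite rotating disc, \emph{Mathematika} 17 (1970), 243--249.

\bibitem{SSB} K. Stewartson, C. J. Simpson and R. J. Bodonyi, The unsteady boundary layer on a rotating disk in a counter-rotating fluid. Part 2, \emph{J. Fluid Mech.} 121 (1982), 507--515.

\bibitem{ZD} P. J. Zandbergen and D. Dijkstra, Von K\'arm\'an swirling flows, \emph{Annu. Rev. Fluid Mech.} 19 (1987), 465--491.

\end{thebibliography}

\end{document}
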